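\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,framed,cite}

\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{lemma}{{\bf Lemma}}
\newtheorem{corollary}{{\bf Corollary}}
\newenvironment{definition}[1]{\noindent{\bfseries Definition} \textit{#1}\\}{}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Minimizing Arbitrary Functions of Age of Information\\ up to a Constant Dilation of Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sources that share an unreliable channel and pay arbitrary non-decreasing functions of their Age of Information. Tripathi and Modiano asked whether the Whittle index policy is within a constant factor of optimal for this problem. It is not, even on a channel that is faster by any constant factor. We prove that Whittle's relaxation is nevertheless tight up to a constant dilation of time. We give a low complexity policy under which the age of every source is stochastically at most $21$ times its age in the relaxation. On a channel $21$ times faster, this policy therefore achieves the optimal cost of the original channel. This holds for any number of sources, any reliabilities and any costs, including exponential and deadline costs. The constant can be taken arbitrarily close to $2$ when the success probabilities are small. In continuous time it is exactly $2$, and is achieved by an index policy with affine indices. No constant below $2$ is possible in either model. With $M$ channels in continuous time, dilation $1+1/\sqrt{M}$ suffices. The proofs rest on a closed form for the joint stationary distribution of the ages under the affine index policy.
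\end{abstract}

\section{Introduction}

A monitor that tracks many processes over one wireless channel has to decide which of them to hear from next. The usual measure of staleness is the Age of Information (AoI), the time since the newest delivered update was generated \cite{kaul}. The harm done by staleness is often a nonlinear function of age \cite{sun}. The estimation error of an unstable linear system grows exponentially with age, and a safety requirement may only ask whether the age exceeds a deadline.

Scheduling is well understood when costs are linear. Kadota et al.\ \cite{kadota} showed that a stationary randomized policy is then within a factor of two of optimal. The Whittle index policy \cite{whittle} is asymptotically optimal for linear costs in a many-user regime, under additional conditions \cite{maatouk,kriouile}.

Tripathi and Modiano \cite{tm} considered general non-decreasing costs over unreliable channels. They proved indexability, computed the Whittle index, and showed that the index policy is optimal for two reliable sources. They also observed that stationary randomized policies can have infinite cost, so the arguments for linear costs do not carry over. They left open whether the Whittle index policy is always within a constant factor of optimal. Indexability has since been extended to random arrivals \cite{nino}, and age violation probabilities have been studied in \cite{zhou,lin}. We know of no earlier guarantee for a low complexity policy that covers arbitrary costs and unreliable channels.

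An ordinary approximation ratio is too much to ask for. With reliable channels and deadline costs, the optimal cost is zero exactly when the deadlines form a schedulable pinwheel instance \cite{holte}. Kleinberg and Mishra \cite{km} proved that this is NP-hard to decide, so the optimal cost is NP-hard to approximate within any factor. In pinwheel scheduling one stretches the deadlines instead, and a stretch of $1+\epsilon$ can be achieved efficiently \cite{km}. The analogous device in job scheduling is speed augmentation \cite{kp}, which Im, Moseley and Pruhs \cite{imp} used for general functions of flow time. Over unreliable channels, a guarantee of this kind must control the whole age distribution of every source, because an arbitrary cost can put its weight on an arbitrarily rare event.

In this work we obtain such a guarantee. Whittle's relaxation imposes the channel constraint only on average, and its solution assigns an age distribution to each source. We show that all these distributions can be achieved together, under the true constraint, once ages are divided by an absolute constant. The constant is at most $21$ in the model of \cite{tm}. It is exactly $2$ in the limit of small success probabilities and in continuous time. The cost functions are used only to solve the relaxation, and we make no assumption on their growth.

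Our basic policy lets a source rest for twice its Whittle threshold. Among the overdue sources, it serves the one whose delay, multiplied by its delivery rate, is largest. This is a form of the largest weighted delay first rule, whose large deviations in queues were analyzed by Stolyar and Ramanan \cite{sr}. With these particular weights, the joint stationary distribution of the ages is explicit. The reason is partial balance in the sense of Kelly \cite{kelly}. The same principle, that jump rates should be derivatives of a potential, underlies piecewise deterministic samplers \cite{zigzag}. We use the formula to show that an overdue source is in service with probability at least $1/2$. This step is in the spirit of contention resolution schemes, of which a stationary version appears in \cite{ann}. For reward maximization, Guha, Munagala and Shi \cite{gms} obtained a factor of two from a modified Whittle relaxation by a different method.

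Section~\ref{sec:model} sets up the slotted and continuous-time models, and Section~\ref{sec:rmab} describes the relaxation. Section~\ref{sec:ct} treats continuous time, and Section~\ref{sec:slot} treats slotted channels. Section~\ref{sec:limits} shows that the constant $2$ cannot be improved and that the Whittle index policy has no such guarantee. Section~\ref{sec:appl} gives applications. Proofs are in the appendix.

\section{Model}
\label{sec:model}

There are $N$ sources, each of which always has a fresh update to send. The scheduler is causal, may randomize or idle, and sees every delivery. We treat two models in parallel.

The \textit{slotted model} is that of \cite{tm}. At most one source transmits in each slot. A transmission of source $i$ succeeds with probability $p_i\in(0,1]$, independently of the past. The age starts at $A_i(1)=1$ and satisfies
\[
A_i(t+1)=\begin{cases}1,&\text{if source $i$ is delivered in slot $t$,}\\ A_i(t)+1,&\text{otherwise.}\end{cases}
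\]
We write $q_i=1-p_i$ and $\mu_i=-\ln q_i\in(0,\infty]$, and we set $M=1$.

The \textit{continuous-time model} describes short slots with small success probabilities. Here we allow up to $M\geq1$ sources to be served at once. While source $i$ is served, it is delivered at rate $\mu_i\in(0,\infty)$. Its age starts at $0$, grows at unit rate and returns to $0$ at each delivery. In this model we set $p_i=\mu_i$.

Thus, in both models, $p_i$ is the mean number of deliveries per unit of service, and $e^{-\mu_iu}$ is the probability that $u$ units of service produce no delivery.

\begin{framed}
\begin{definition}{Dilated Age}
For $c\geq1$, let $A^{[c]}=A/c$ in continuous time and $A^{[c]}=\lfloor (A-1)/c\rfloor+1$ in the slotted model.
\end{definition}
\end{framed}

In the slotted model, for an integer $x\geq0$, we have $A^{[c]}>x$ if and only if $A>\lceil cx\rceil$. When $c$ is an integer, $A^{[c]}=\lceil A/c\rceil$. This is the age, counted in original slots, on a channel that carries $c$ transmissions per slot, with the two clocks aligned uniformly at random.

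Source $i$ has a non-negative, non-decreasing cost function $f_i$. The $c$-dilated cost of a policy $\pi$ is
\[
C_c(\pi)=\sum_{i=1}^N\limsup_{t\to\infty}\frac1t\sum_{u=1}^{t}\E f_i\big(A_i^{[c]}(u)\big),
\]
with an integral over $[0,t]$ in continuous time. The ordinary cost is $C_1(\pi)$, and the optimal cost is $C^*=\inf_\pi C_1(\pi)$.

\section{Restless Multi-Armed Bandit Relaxation}
\label{sec:rmab}

Whittle's relaxation only limits the long-run fractions of time for which the sources are served. A \textit{share vector} is a vector $\rho\in[0,1]^N$ with $\sum_i\rho_i\leq M$. Given its share, a source does best by waiting until its age reaches a threshold and then transmitting until it succeeds.

\begin{framed}
\begin{definition}{Decoupled Age}
For $\rho_i>0$, let $\tau_i=(1/\rho_i-1)/p_i$. The threshold is $h_i=\tau_i$ in continuous time and $h_i=\lfloor\tau_i\rfloor+1$ in the slotted model. The decoupled age $X_i(\rho_i)$ has the tail
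\begin{equation}\label{eq:T}
T_i(x)=\PP\big(X_i(\rho_i)>x\big)=\begin{cases}1-p_i\rho_ix,&0\leq x\leq h_i,\\ (1-p_i\rho_ih_i)\,e^{-\mu_i(x-h_i)},&x>h_i.\end{cases}
\end{equation}
In the slotted model, $x$ and $X_i$ are integers. For $\rho_i=0$ we put $X_i=\infty$, $T_i\equiv1$ and $f_i(\infty)=\sup f_i$.
\end{definition}
\end{framed}

This is the stationary age under the threshold policy with share $\rho_i$. In the slotted model, that policy transmits at age $h_i$ with probability $h_i-\tau_i$, and always at larger ages. The value of the relaxation is
\begin{equation}\label{eq:L}
L=\min_{\rho}\ \sum_{i=1}^N\E f_i\big(X_i(\rho_i)\big),
\end{equation}
where $\rho$ ranges over share vectors. The minimum is attained, because $T_i(x)$ is continuous in $\rho_i$ and so the objective is lower semicontinuous. We need Whittle's lower bound in the following distributional form.

\begin{framed}
\begin{theorem}\label{thm:relax}
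For every policy there are a share vector $\rho$ and a sequence of horizons along which, for all $i$ and $x$, the time-average of $\PP(A_i(u)>x)$ has limit inferior at least $T_i(x)$. Consequently $L\leq C^*$.
\end{theorem}
\end{framed}
\begin{IEEEproof}
See Appendix~\ref{pf:relax}.
\end{IEEEproof}

Problem \eqref{eq:L} can be solved with the index of \cite{tm}. In the slotted model, suppose $\sum_k f_i(k)q_i^k<\infty$. Summation by parts in \eqref{eq:T} shows that $\E f_i(X_i(\rho_i))$ is piecewise linear in $\rho_i$ with slope $-W_i(h_i)$, where
\[
W_i(h)=p_i^2h\sum_{k\geq1}f_i(h+k)q_i^{k-1}-p_i\sum_{k=1}^hf_i(k)
\]
is the Whittle index. Since $W_i$ is non-decreasing, \eqref{eq:L} is a separable convex problem, and it reduces to a search for one common price. Our task is to turn its solution into a feasible schedule.

\begin{framed}
\begin{definition}{Dilation of a Share Vector}
A policy is a $c$-dilation of $\rho$ if, for every source $i$, every $x$ and every horizon, the time-average of $\PP\big(A_i^{[c]}(u)>x\big)$ is at most $T_i(x)$.
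\end{definition}
\end{framed}

This definition does not involve the costs. It says that the time-averaged law of $A_i^{[c]}$ is stochastically dominated by that of $X_i(\rho_i)$. If $\rho$ solves \eqref{eq:L} and $\pi$ is a $c$-dilation of $\rho$, then
\begin{equation}\label{eq:goal}
C_c(\pi)\leq L\leq C^*.
\end{equation}
Sources with $\rho_i=0$ need no service, and we leave them out when constructing policies.

\section{Continuous-Time Channels}
\label{sec:ct}

We begin with continuous time, where the analysis is exact.

\begin{framed}
\begin{definition}{Level Policy}
Fix offsets $\theta_1,\dots,\theta_N\geq0$. At the age vector $a$, the level of source $i$ is $\mu_ia_i-\theta_i$. The source is \textit{overdue} if its level is positive. The level policy serves the $M$ overdue sources with the highest levels, or all overdue sources if there are fewer than $M$. Ties are broken in a fixed order.
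\end{definition}
\end{framed}

The total level of the sources in service is the convex function
\[
U(a)=\max_{|S|\leq M}\ \sum_{i\in S}(\mu_ia_i-\theta_i).
\]
Away from ties, the delivery rate of source $i$ equals $\partial U/\partial a_i$. This identity determines the stationary distribution.

\begin{framed}
\begin{theorem}\label{thm:gibbs}
For all rates and offsets, the probability density $\psi(a)\propto e^{-U(a)}$ on $[0,\infty)^N$ is stationary for the age vector under the level policy.
\end{theorem}
\end{framed}
\begin{IEEEproof}
See Appendix~\ref{pf:gibbs}.
\end{IEEEproof}

Under $\psi$, the law of the normalized ages $\mu_ia_i$ does not depend on the rates. This is what allows us to handle sources with very different time scales. For $M=1$ the density is easy to sample. Draw $y\geq0$ with density proportional to $e^{-y}\prod_i(\theta_i+y)$, and then draw the $\mu_ia_i$ independently and uniformly from $[0,\theta_i+y]$.

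We apply the level policy to \textit{virtual ages} $a(t)$. These start from a sample of $\psi$ and then evolve as ages do. We always have $A_i(t)\leq a_i(t)$, with equality after the first delivery of source $i$.

\begin{framed}
\begin{theorem}\label{thm:ct}
Let $\rho$ be a share vector and let $c=1+1/\sqrt M$. The level policy with offsets $\theta_i=c\,(1/\rho_i-1)$ satisfies
\[
\PP\big(a_i(t)>cx\big)\leq T_i(x)\qquad\text{for all } i,\ t \text{ and } x .
\]
It is therefore a $c$-dilation of $\rho$. For one channel, $c=2$.
\end{theorem}
\end{framed}
\begin{IEEEproof}
See Appendix~\ref{pf:ct}.
\end{IEEEproof}

For one channel, the policy serves the source with the largest positive value of $\mu_i(a_i-2h_i)$. The idea of the proof is as follows. Condition on source $j$ being overdue, and suppose that it is then served with probability less than $1/2$. The form of $\psi$ implies that no other source does better when it is overdue. Each other source $k$ then occupies the channel with probability at most $\rho_k/2$. The channel would be busy with probability less than one, although $j$ is overdue, and this is impossible.

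\section{Slotted Channels}
\label{sec:slot}

Theorem~\ref{thm:gibbs} remains exact on a slotted channel if the virtual ages advance by random amounts.

\begin{framed}
\begin{definition}{Dithered Level Policy}
Use the levels $p_ia_i-2(1/\rho_i-1)$, and draw the initial virtual ages from the corresponding density $\psi$ with $M=1$. In each slot, schedule the source with the highest positive level, if there is one. If it succeeds, set its virtual age to $0$. Then draw one independent exponential variable of mean $1$ and add it to every virtual age.
\end{definition}
\end{framed}

The dithering is harmless when success probabilities are bounded away from $1$. A nearly reliable source needs more regular service, since its decoupled age has a very light tail. For these sources we combine the power-of-two rounding of pinwheel scheduling \cite{holte} with a priority rule.

\begin{framed}
\begin{definition}{Calendar Policy}
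Let $P_i$ be the smallest power of two with $P_i\geq1/\rho_i$. Assign to each source a residue class modulo $P_i$, with the classes pairwise disjoint. Group the slots into blocks of three. Source $i$ becomes \textit{pending} at the start of every block whose number lies in its class, and it stays pending until its next delivery. In each slot, schedule the pending source with the largest $p_i$, breaking ties in a fixed order.
\end{definition}
\end{framed}

The classes can be chosen greedily in increasing order of $P_i$, because $\sum_i1/P_i\leq1$.

The \textit{combined policy} divides time into frames of seven slots. It runs the calendar policy for the sources with $p_i>3/4$ on the first three slots of each frame. It runs the dithered level policy for the other sources on the remaining four slots. Each decision takes $O(N)$ operations.

\begin{framed}
\begin{theorem}\label{thm:slot}
In the slotted model the following hold.
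\begin{enumerate}
\item For all $N$, all $p_i\in(0,1]$ and every share vector $\rho$, the combined policy is a $21$-dilation of $\rho$.
\item For every $c>2$ there is $\bar p>0$, depending only on $c$, such that the dithered level policy is a $c$-dilation of $\rho$ whenever all $p_i\leq\bar p$.
\end{enumerate}
\end{theorem}
\end{framed}
\begin{IEEEproof}
See Appendix~\ref{pf:slot}.
\end{IEEEproof}

Applying Theorem~\ref{thm:slot} to a solution of \eqref{eq:L} and using \eqref{eq:goal} gives our guarantee for the problem of \cite{tm}.

\begin{framed}
\begin{corollary}\label{cor:main}
For any number of sources, any reliabilities and any non-negative non-decreasing costs, the combined policy satisfies
\[
\sum_{i=1}^N\limsup_{t\to\infty}\frac1t\sum_{u=1}^t\E f_i\big(\lceil A_i(u)/21\rceil\big)\ \leq\ L\ \leq\ C^*.
\]
\end{corollary}
\end{framed}

\section{Limits on the Dilation}
\label{sec:limits}

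The constant $2$ is best possible. Below it, no policy comes within any constant factor of the relaxation.

\begin{framed}
\begin{theorem}\label{thm:lower}
Consider either model, and let $1\leq c<1+1/M$, $\bar p\in(0,1)$ and $R>0$. There is an instance with all $p_i\leq\bar p$ and costs $f_i(x)=w_i\ind\{x>d\}$ in which $C_c(\pi)>R\,L$ for every policy $\pi$.
\end{theorem}
\end{framed}
\begin{IEEEproof}
See Appendix~\ref{pf:lower}.
\end{IEEEproof}

In this instance, many sources together need nearly $M/c$ channels almost all the time. One further source has a very poor link and a small share. During its rare long runs of failures, it needs nearly $1/c$ of a channel. These demands fit only if $(M+1)/c\leq M$.

Our policies use the Whittle indices only to choose thresholds. Using them to choose among sources can fail badly.

\begin{framed}
\begin{theorem}\label{thm:whittle}
For all $c\geq1$ and $R>0$ there is a slotted instance with reliable channels in which the Whittle index policy $\pi^W$ satisfies $C_c(\pi^W)>R\,C^*$, however ties are broken.
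\end{theorem}
\end{framed}
\begin{IEEEproof}
See Appendix~\ref{pf:whittle}.
\end{IEEEproof}

The example uses the equal initial ages of our model. Many sources reach their deadlines together, and the Whittle index policy never spreads them out.

\section{Applications}
\label{sec:appl}

\subsection{Monitoring Linear Systems}
For a linear time-invariant system with matrix $G_i$ and noise covariance $\Sigma_i$, the mean squared monitoring error at age $\Delta$ is $\sum_{k<\Delta}\mathrm{Tr}\big(G_i^k\Sigma_i(G_i^k)^{\top}\big)$ \cite{tm}. This function is non-decreasing, and it can grow exponentially. By Corollary~\ref{cor:main}, the combined policy with $21$ transmissions per time step has total error no larger than that of the best scheduler with one transmission per step. The constant does not depend on the number of systems or on how unstable they are.

\subsection{Age Violation Probabilities}
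Suppose each source has a list of requirements of the form ``the age exceeds $d$ for at most a fraction $\epsilon$ of the time.'' Give each source the least share for which $T_i(d)\leq\epsilon$ holds for all its requirements. If these shares do not exist or do not form a share vector, then no policy meets the requirements, by Theorem~\ref{thm:relax}. Otherwise our policies meet all of them with the same probabilities $\epsilon$, and with each $d$ replaced by $21d$ in the slotted model or $(1+1/\sqrt M)d$ in continuous time.

\subsection{Costs of Polynomial Growth}
Suppose $f_i(cx)\leq c^kf_i(x)$ for all $x$. Then a $c$-dilation has ordinary cost at most $c^kL$, provided $c$ is an integer in the slotted model. In continuous time, the level policy is therefore within a factor $(1+1/\sqrt M)^k$ of optimal for polynomials of degree $k$ with non-negative coefficients. For concave costs the factor is $1+1/\sqrt M$. These factors tend to $1$ as $M$ grows, uniformly in the number of sources and their rates.

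\section{Conclusion}

We showed that Whittle's relaxation determines the achievable age distributions up to a constant dilation of time, and we gave simple policies that attain them. This yields a guarantee for every non-decreasing function of age. For one channel, the best dilation is exactly $2$ in continuous time and in the limit of small success probabilities.

Some gaps remain. We have not optimized the constant $21$, and the best constant for general slotted channels lies between $2$ and $21$. For $M\geq2$ channels in continuous time, it lies between $1+1/M$ and $1+1/\sqrt M$. Finally, Theorem~\ref{thm:lower} concerns $L$ and not $C^*$. It leaves open whether an efficient policy can match $C^*$ with dilation $1+\epsilon$.

\appendix

\subsection{Proof of Theorem~\ref{thm:relax}}
\label{pf:relax}

Choose horizons tending to infinity along which the expected fraction of time spent serving each source $i$ converges, say to $\rho_i$. Then $\rho$ is a share vector. Let $\bar G_i(x)$ be the limit inferior of the time-average of $\PP(A_i(u)>x)$ along these horizons.

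The initial condition and each delivery account for at most $y$ units of time with $A_i\leq y$. The expected number of deliveries is $p_i$ times the expected service. Hence $\bar G_i(y)\geq1-p_i\rho_iy$. This proves $\bar G_i(x)\geq T_i(x)$ when $\rho_i=0$ or $x\leq h_i$.

Now let $x>y$. Given the past, the probability of no delivery in the next $x-y$ units of time is at least $e^{-\mu_i(x-y)}$. So
\[
\PP\big(A_i(u+x-y)>x\big)\geq e^{-\mu_i(x-y)}\,\PP\big(A_i(u)>y\big).
\]
Averaging over $u$ and taking $y=h_i$ gives $\bar G_i(x)\geq T_i(x)$ for $x>h_i$.

Finally, $\E f_i(A_i)=\int_0^\infty\PP(f_i(A_i)>v)\,dv$, and each set $\{f_i>v\}$ is empty or an upper half-line. In continuous time $X_i$ has no finite atoms, so the endpoint of the half-line does not matter. Fatou's lemma shows that the cost of source $i$ is at least $\E f_i(X_i(\rho_i))$. Summing over $i$ gives $C_1(\pi)\geq L$.

\subsection{Proof of Theorem~\ref{thm:gibbs}}
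\label{pf:gibbs}

The function $U$ is Lipschitz, and $U(a)\geq\max_i(\mu_ia_i-\theta_i)$, so $e^{-U}$ is integrable. For almost every $a$, the derivative $\partial_iU(a)$ equals $\mu_i$ if $i$ is served and $0$ otherwise. Since $U\to\infty$ as $a_i\to\infty$,
\begin{equation}\label{eq:balance}
\int_y^\infty\partial_iU(a)\,e^{-U(a)}\,da_i=e^{-U(a)}\big|_{a_i=y}\qquad\text{for all }y\geq0.
\end{equation}
Let $\nu$ be the finite measure on the faces $\{a_i=0\}$ of the orthant that has density $e^{-U}$ with respect to Lebesgue measure on each face. Write $\one=(1,\dots,1)$. Almost every point of the orthant is uniquely $v+s\one$, with $v$ on a face and $s>0$, and this change of variables has Jacobian one.

Start the process from $\nu$, and let $\sigma$ be the time of the first delivery. For almost every $v$, the total delivery rate at $v+s\one$ equals $\frac{d}{ds}U(v+s\one)$ for almost every $s$. Thus $\PP_v(\sigma>s)=e^{U(v)-U(v+s\one)}$. For bounded measurable $F$ it follows that
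\begin{equation}\label{eq:cycle}
\E_\nu\int_0^\sigma F(a(t))\,dt=\int F(a)\,e^{-U(a)}\,da.
\end{equation}
Hence the event that the first delivery belongs to source $i$ and occurs in state $a$ has density $\partial_iU(a)e^{-U(a)}$. By \eqref{eq:balance} with $y=0$, the state just after time $\sigma$ again has law $\nu$.

Fix $u>0$. By \eqref{eq:cycle} and the Markov property,
\begin{align*}
\int\E_a\big[F(a(u))\big]e^{-U(a)}\,da&=\E_\nu\int_0^\sigma F(a(t+u))\,dt\\
&=\E_\nu\int_0^\sigma F(a(t))\,dt+\E_\nu\int_\sigma^{\sigma+u}F(a(t))\,dt-\E_\nu\int_0^uF(a(t))\,dt.
\end{align*}
The last two terms cancel, because the process restarts from $\nu$ at time $\sigma$. By \eqref{eq:cycle}, the measure $e^{-U(a)}da$ is stationary.

\subsection{Proof of Theorem~\ref{thm:ct}}
\label{pf:ct}

We use three classical facts.
\begin{itemize}
\item Marginals of log-concave densities are log-concave \cite{prekopa}.
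\item If $e_n$ is the $n$th elementary symmetric polynomial of finitely many positive numbers, then $ne_n/e_{n-1}$ is non-increasing in $n$, and hence so is $e_n/e_{n-1}$. This follows from Newton's inequalities \cite{hlp}.
\item Two non-increasing functions of one random variable have non-negative covariance (Chebyshev's inequality \cite{hlp}).
\end{itemize}

By Theorem~\ref{thm:gibbs}, $a(t)$ has density $\psi$ for every $t$. Probabilities under $\psi$ and the tails $T_i(x)$ are continuous in $\rho$. We may therefore assume that every $\rho_i<1$, so that every $\theta_i>0$.

\begin{lemma}\label{lem:served}
Under $\psi$, every source $j$ satisfies $\gamma:=\PP(j\text{ is served}\mid j\text{ is overdue})\geq1/c$.
\end{lemma}

\begin{IEEEproof}
Let $\phi(n)=\min(1,M/n)$ and $r_k=1/\theta_k$. For $y\in[0,\infty)^n$ with ordered entries $y_{(1)}\geq\dots\geq y_{(n)}$ and $y_{(n+1)}=0$, the sum of the $\min(n,M)$ largest entries is $\sum_{l=1}^n\min(l,M)(y_{(l)}-y_{(l+1)})$. Integrating over the spacings, the exponential of minus this sum has integral
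\[
B(n)=\frac{n!}{\prod_{l=1}^n\min(l,M)}=\prod_{l=1}^n\frac1{\phi(l)}.
\]
In the coordinates $\mu_ka_k$, a source that is not overdue contributes a factor $\theta_k$. So the set of overdue sources equals $S$ with probability proportional to $B(|S|)\prod_{k\in S}r_k$. Given $S$, the levels of its members are exchangeable, and each member is served with probability $\phi(|S|)$.

For the rest of the proof, condition on $j\in S$, and let $K=|S|$. Then $\gamma=\E\phi(K)$ and
\[
\PP(K=n)\propto B(n)\,e_{n-1},\qquad1\leq n\leq N,
\]
where $e_n$ is formed from $(r_k)_{k\neq j}$. Let $s_k=\E[\phi(K);k\in S]$ be the probability that $k$ is served, and let
\[
\lambda=\sum_{k\neq j}s_k=\E[(K-1)\phi(K)].
\]
Suppose, for a contradiction, that $\gamma<1/c$.

\textit{Step 1: $\lambda\leq M/c$.} Fix $k\neq j$. The identity $B(n+1)\phi(n+1)=B(n)$ gives $s_k=r_k\PP(k\notin S)$, that is, $\PP(k\in S)=1-\theta_ks_k$. Given $K=n$, the odds of $k\in S$ are $r_ke'_{n-2}/e'_{n-1}$, where $e'$ is formed from $(r_l)_{l\neq j,k}$ and $e'_{-1}=e'_{N-1}=0$. These odds are non-decreasing in $n$, while $\phi$ is non-increasing. By Chebyshev's inequality,
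\[
s_k\leq\gamma\,\PP(k\in S)=\gamma(1-\theta_ks_k).
\]
Hence $s_k\leq1/(1/\gamma+\theta_k)\leq1/(c+\theta_k)=\rho_k/c$. Summing over $k$ gives $\lambda\leq M/c$.

\textit{Step 2: a lower bound on $\gamma$.} Let $\alpha_n=ne_n/e_{n-1}$ for $1\leq n\leq N$, so that $\alpha_N=0$. Then
\[
\PP(K=n)\,\alpha_n=\PP(K=n+1)\,n\,\phi(n+1).
\]
It follows that $\E\alpha_K=\lambda$ and $\E[\alpha_K\phi(K)]=\E[\min(K-1,M)\phi(K)]$. Both $\alpha$ and $\phi$ are non-increasing, so Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\lambda\gamma\leq\E[\min(K-1,M)\phi(K)]=u+Mv,
\end{equation}
where $u=\E[K-1;K\leq M]$ and $v=\E[\phi(K);K>M]$. We also have $1-\gamma=\PP(K>M)-v$. Since $(K-1)\phi(K)=M-\phi(K)$ when $K>M$,
\begin{equation}\label{eq:lambda}
\lambda=u+M\PP(K>M)-v=u+M(1-\gamma)+(M-1)v.
\end{equation}
Eliminating $u$ between \eqref{eq:cheb} and \eqref{eq:lambda} gives $v\geq(M-\lambda)(1-\gamma)$. Substitute this into \eqref{eq:lambda}, and use $u\geq0$ and Step 1:
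\[
1-\gamma\leq\frac{\lambda}{M+(M-1)(M-\lambda)}\leq\frac1{1+M(c-1)}=\frac1{1+\sqrt M}=1-\frac1c.
\]
This contradicts $\gamma<1/c$.
\end{IEEEproof}

Let $g$ be the density of $\mu_ja_j$ under $\psi$, and let $V(z)=\PP(\mu_ja_j>z)$. Integrating \eqref{eq:balance} over the other coordinates gives
\[
g(z)=\PP(j\text{ is served},\ \mu_ja_j>z).
\]
So $g$ is constant on $[0,\theta_j]$, with value $\gamma V(\theta_j)$. Therefore $V(\theta_j)=1-\theta_j\gamma V(\theta_j)$, and Lemma~\ref{lem:served} gives
\[
V(\theta_j)=\frac1{1+\gamma\theta_j}\leq\rho_j.
\]
Recall that $\theta_j=c\mu_jh_j$ and $T_j(h_j)=\rho_j$. Both $V(c\mu_jx)$ and $T_j(x)$ are affine on $[0,h_j]$ and equal $1$ at $x=0$. Hence $V(c\mu_jx)\leq T_j(x)$ on this interval.

Since $U$ is convex, $g$ is log-concave. Thus $V(z)/g(z)=\int_0^\infty g(z+y)/g(z)\,dy$ is non-increasing in $z$. So $g(z)/V(z)\geq\gamma\geq1/c$ for all $z\geq\theta_j$, and
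\[
V(z)\leq\rho_j\,e^{-(z-\theta_j)/c}.
\]
Taking $z=c\mu_jx$ proves the bound for $x>h_j$.

\subsection{Proof of Theorem~\ref{thm:slot}}
\label{pf:slot}

When considering one source, we drop its index from $p,q,\mu,\rho,\tau,h$ and $T$. The event $A(t)>n$ is impossible for $t\leq n$. For $t>n$ it means that the preceding $n$ slots contain no delivery. It therefore suffices to study windows without a delivery.

From \eqref{eq:T} and $h-1\leq\tau<h$ we get
\begin{equation}\label{eq:rec}
T(0)=1,\qquad T(x+1)=T(x)-p\min(\rho,T(x)).
\end{equation}
In particular $T(x)\geq1-p\rho x$ for all $x$.

\subsubsection{The dithered level policy}
Here $U(a)=\max_i\big(p_ia_i-2(1/\rho_i-1)\big)^+$. Let $U'=\sum_i\partial_iU$, which is almost everywhere the probability of a delivery in state $a$.

We first check that $\psi$ is stationary. Start a slot with density $e^{-U}$. By \eqref{eq:balance}, after the transmission we have density $(1-U')e^{-U}$ inside the orthant, together with the measure $\nu$ of Appendix~\ref{pf:gibbs} on its faces. After the exponential increment, the density at $v+s\one$, for $v$ on a face, is
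\[
e^{-s}e^{-U(v)}+\int_0^se^{-(s-u)}\big(1-U'(v+u\one)\big)e^{-U(v+u\one)}\,du=e^{-U(v+s\one)}.
\]
The equality holds because the integrand is $e^{-s}\frac{d}{du}e^{u-U(v+u\one)}$.

The delivery process is therefore stationary. Let $G(n)$ be the probability that our source has no delivery in $n$ given consecutive slots of this policy. Then $G(0)=1$. Also $G$ is convex, since $G(n)-G(n+1)$ is the probability of a delivery followed by $n$ slots without one.

Let $\cT$ solve $\cT'=-\min(\rho,\cT)$ with $\cT(0)=1$. This is the continuous-time tail \eqref{eq:T} for unit rate. Theorem~\ref{thm:ct}, applied to $\psi$ with rates $p_i$ and $M=1$, shows that the virtual age exceeds $y$ with probability at most $\cT(py/2)$. After $n$ slots without a delivery, the virtual age is at least the sum $\Gamma_n$ of the $n$ exponential increments. A union bound gives
\begin{equation}\label{eq:union}
G(n)\leq\cT(py/2)+\PP(\Gamma_n\leq y)\qquad\text{for all }y\geq0.
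\end{equation}

Since $\rho\cT\leq\min(\rho,\cT)\leq\cT$, we have
\begin{equation}\label{eq:props}
e^{-z}\leq\cT(z)\leq e^{-\rho z},\qquad-\cT'(z)\geq\rho e^{-z}.
\end{equation}
Also $\min(\rho,\cT(z+u))\geq e^{-u}\min(\rho,\cT(z))$. For $p<1$, integrating over $u\in[0,\mu]$ gives $\cT(z+\mu)\leq\cT(z)-p\min(\rho,\cT(z))$. The map $y\mapsto y-p\min(\rho,y)$ is non-decreasing, so \eqref{eq:rec} and induction give
\begin{equation}\label{eq:compare}
\cT(\mu x)\leq T(x)\qquad\text{for integers }x\geq0.
\end{equation}

\begin{lemma}\label{lem:dither}
Let $\bar p\in(0,1)$ and $\beta=-\ln(1-\bar p)/\bar p$. Let $2\beta<b<c$ and $r\in(0,1)$, and put $I=c\ln(c/b)-c+b$. Suppose that $I\geq b\bar p/2$ and
\begin{align}
e^{-br/2}+e^{-Ir/\bar p}&\leq1-r-\bar p/c,\label{eq:c1}\\
e^{-(I/\bar p-b/2)r}&\leq(b/2-\beta)\,r.\label{eq:c2}
\end{align}
If $p\leq\bar p$, then $G(\lceil cx\rceil)\leq T(x)$ for every integer $x\geq0$.
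\end{lemma}

\begin{IEEEproof}
For real $x\geq0$ and an integer $n\geq cx$, Markov's inequality applied to $e^{-(c/b-1)\Gamma_n}$ gives $\PP(\Gamma_n\leq bx)\leq e^{(c-b)x}(b/c)^n\leq e^{-Ix}$. By \eqref{eq:union},
\begin{equation}\label{eq:G}
G(\lceil cx\rceil)\leq\cT(bpx/2)+e^{-Ix}.
\end{equation}
Let $H=1/(p\rho)$. Note that $H\geq1/\bar p$ and $\mu/p\leq\beta$.

First let $x\geq rH$. By \eqref{eq:props}, \eqref{eq:c2} and $x\geq r/\bar p$,
\[
\cT(\mu x)-\cT(bpx/2)\ \geq\ (bp/2-\mu)\,x\,\rho\, e^{-bpx/2}\ \geq\ (b/2-\beta)\,r\,e^{-b\bar px/2}\ \geq\ e^{-Ix}.
\]
The claim follows from \eqref{eq:G} and \eqref{eq:compare}.

Now let $x<rH$, and put $n_0=\lceil crH\rceil$. By \eqref{eq:G} at the point $rH$, \eqref{eq:props} and \eqref{eq:c1},
\[
G(n_0)\leq e^{-br/2}+e^{-Ir/\bar p}\leq1-r-\frac{\bar p}{c}\leq1-\frac{n_0}{cH}.
\]
By convexity, $G(n)\leq1-n/(cH)$ for all $n\leq n_0$. Hence $G(\lceil cx\rceil)\leq1-x/H\leq T(x)$.
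\end{IEEEproof}

Given $c>2$, choose $b\in(2,c)$, and then choose $r>0$ so small that $e^{-br/2}<1-r$. We have $I>0$, and $\beta\to1$ as $\bar p\to0$. All hypotheses of Lemma~\ref{lem:dither} therefore hold for small enough $\bar p$. This proves part 2 of the theorem.

For part 1, take $\bar p=3/4$, $c=12$, $b=5$ and $r=3/5$. Then $\beta<1.85$ and $I=12\ln2.4-7>3.5$. Condition \eqref{eq:c1} holds because $e^{-1.5}+e^{-2.8}<0.29<0.3375$. Condition \eqref{eq:c2} holds because $e^{-1.3}<0.28<0.39$. Under the combined policy, any $21x$ consecutive slots contain exactly $12x$ consecutive slots of the dithered level policy. So every source with $p\leq3/4$ satisfies $\PP(A(t)>21x)\leq G(12x)\leq T(x)$ for all $t$.

\subsubsection{The calendar policy}
Now consider a source with $q<1/4$ and period $P$. We have $1/\rho=1+p\tau<1+h$. So $P<2/\rho<2h+2$, and since $P$ is $1$ or even, $P\leq2h$. Also $1-p\rho h\geq1-p\rho(\tau+1)=\rho q$, which gives
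\begin{equation}\label{eq:Tlow}
T(x)\geq\rho\,q^{x-h+1}\geq\frac{q^{x-h+1}}{h+1}\qquad\text{for }x\geq h.
\end{equation}

Fix an integer $x\geq h$ and a window of $21x$ consecutive slots. Exactly $3x$ calendar blocks start in the window, and only the last can be incomplete. One of the first $2h$ of these blocks, say block $k_0$, lies in the class of our source. Let $n=3x-2h\geq1$ and $k_1=k_0+n-1$. Blocks $k_0,\dots,k_1$ lie entirely in the window. If the window contains no delivery of our source, then the source is pending throughout these blocks.

Call a source \textit{senior} if it is our source or has priority over it. Let $k\leq k_0$ be the last block such that no senior source was pending just before it began. The first block has this property, so $k$ exists. Let $m=k_1-k+1\geq n$.

A senior source is pending at the end of each of the blocks $k,\dots,k_1$. Sources become pending only at the starts of blocks, so all $3m$ slots of these blocks go to senior sources. At most one source becomes pending per block, and one senior source is still pending at the end. Hence at most $m-1$ of these transmissions succeed, and at least $2m+1$ fail.

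Generate the outcomes from independent uniform variables, one per slot, so that a senior source fails only if its variable is below $q$. For fixed $m$ the $3m$ slots are fixed, and the event above has probability at most $\PP(\mathrm{Bin}(3m,q)\geq2m+1)$. This is zero if $q=0$. Otherwise, Markov's inequality applied to $(2p/q)^{\mathrm{Bin}(3m,q)}$ bounds it by
\[
\Big(\frac{q}{2p}\Big)^{2m+1}(3p)^{3m}=\frac{q}{2p}\,\kappa^m,\qquad\kappa=\frac{27q^2p}{4}.
\]
For $q<1/4$ we have $\kappa<1/3$ and $\kappa\leq2q$, so $\kappa^3\leq q$. Summing over $m\geq n$ and using \eqref{eq:Tlow},
\[
\PP(A(t)>21x)\leq\frac{q}{2p}\cdot\frac{\kappa^n}{1-\kappa}\leq q\,\kappa^{h+3(x-h)}\leq3^{-h}q^{x-h+1}\leq T(x).
\]

It remains to treat $x<h$. Over any horizon, the ages form runs $1,2,\dots,\ell$, and the number of slots with $A>y$ is the sum of $(\ell-y)^+$ over the runs. So the time-average of $\PP(A(t)>21x)$ is convex in the integer $x$. It equals $T(0)=1$ at $x=0$ and is at most $T(h)$ at $x=h$. Since $T$ is affine on $[0,h]$, the bound holds there too. This proves part 1.

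\subsection{Proof of Theorem~\ref{thm:lower}}
\label{pf:lower}

Since $c<1+1/M$, we can choose $\delta\in(0,1)$ with
\[
\eta:=1-Mc+\frac{M-\delta}{1+\delta}>0.
\]
Then choose $s>0$ with $e^{\eta s}>3Re^{1/\delta}$. Below, $n\to\infty$ with these constants fixed, and all error terms are uniform over policies. Put
\[
H=\frac{n}{\bar p\,(M-\delta)},\qquad d=\lceil(1+\delta)H\rceil,\qquad D=\lceil cd\rceil.
\]
Sources $1,\dots,n$ have $p_i=\bar p$, and we give each the share $(M-\delta)/n$. Source $0$ has $\mu_0=s/d$ and share $\delta$. For large $n$ these shares form a share vector and $p_0\leq\bar p$. By \eqref{eq:T}, $0<T_i(d)\leq e^{-\mu_i(d-h_i)}$. Since $h_1\leq H+1$ and $\mu_0h_0\leq1/\delta+o(1)$,
\[
nT_1(d)\to0,\qquad T_0(d)\leq e^{1/\delta-s+o(1)}.
\]
Choose the weights $w_0=1/T_0(d)$ and $w_i=1/(nT_1(d))$ for $i\geq1$. Then $L\leq2$.

Suppose that a policy has $C_c(\pi)\leq2R$. Then at some time $t>D$ we have $\sum_iw_i\PP(A_i(t)>D)\leq3R$. Consider the window of length $D$ before $t$. Let $E$ be the event that source $0$ has no delivery in it, and let $F$ be the event that some other source has no delivery in it. Then
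\begin{equation}\label{eq:EF}
\PP(E)\leq3R\,e^{1/\delta-s+o(1)},\qquad\PP(F)\leq3R\,nT_1(d)\to0.
\end{equation}

Let $\mathbb Q$ be the law of the system under the same policy when all deliveries of source $0$ in the window are suppressed. Let $Y\leq D$ be the service that source $0$ receives in the window. For any event $F'$ determined by the history up to the end of the window,
\[
\PP(E\cap F')=\E_{\mathbb Q}\big[e^{-\mu_0Y};F'\big].
\]
Since $\mu_0D\to cs$, this gives $\mathbb Q(F)\leq e^{\mu_0D}\PP(F)\to0$.

Under $\mathbb Q$, sources $1,\dots,n$ thus have at least $(1-o(1))n$ deliveries in the window in expectation. Their expected service is therefore at least $(1-o(1))n/\bar p$. The window provides at most $MD$ units of service, so
\[
\mu_0\,\E_{\mathbb Q}Y\leq\frac sd\Big(MD-(1-o(1))(M-\delta)H\Big)=s(1-\eta)+o(1).
\]
By Jensen's inequality, $\PP(E)=\E_{\mathbb Q}e^{-\mu_0Y}\geq e^{-s(1-\eta)-o(1)}$. For large $n$ this contradicts \eqref{eq:EF}, by the choice of $s$. Hence every policy has $C_c(\pi)>2R\geq RL$.

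\subsection{Proof of Theorem~\ref{thm:whittle}}
\label{pf:whittle}

Take $n+1$ reliable sources, with $f_0(x)=x$ and $f_i(x)=n\,\ind\{x>2n\}$ for $1\leq i\leq n$. Serve source $0$ in the odd slots and the others in turn in the even slots. No deadline is missed, so $C^*\leq3/2$.

For reliable channels, $W_i(h)=hf_i(h+1)-\sum_{k\leq h}f_i(k)$. Thus $W_0(h)=h(h+1)/2>0$. For $i\geq1$, the index is $0$ when $h<2n$ and $2n^2$ when $h\geq2n$.

The Whittle index policy serves source $0$ in slots $1,\dots,2n-1$. In slot $2n$, all other sources reach the index $2n^2$. Since $W_0(h)<2n^2$ for $h\leq n$, they are served in slots $2n,\dots,3n-1$, in some order. Each of them next has a positive index exactly $2n$ slots after its service, and it is served in that slot for the same reason. The pattern therefore repeats with period $2n$.

In every period, the age of source $0$ takes each of the values $1,\dots,n+1$. Since $A^{[c]}\geq(A-1)/c$,
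\[
C_c(\pi^W)\geq\frac1{2n}\sum_{a=1}^{n+1}\frac{a-1}{c}=\frac{n+1}{4c}.
\]
This exceeds $RC^*$ for large $n$.

\end{document}
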